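\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\eps{\varepsilon}
\newcommand\LU{{\rm (LU}_n{\rm )}}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\dlog{dlog}
\DeclareMathOperator\trdeg{trdeg}
\DeclareMathOperator\Spec{Spec}

\title{Local uniformization of algebraic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in positive characteristic, local uniformization with normal crossings implies equivariant local uniformization, for connected algebraic groups containing no torus and for finite inertia groups. No functoriality is assumed. The conclusion is unconditional for valuations of codimension at most three, on varieties of any dimension.
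\end{abstract}

\section{Introduction and statement of the main results}

Let a smooth algebraic group $G$ act on a variety $X$. In characteristic zero, $X$ has an equivariant resolution of singularities, because resolution can be made functorial for smooth morphisms (see \cite[Prop.~3.9.1]{Kollar}). Over an arbitrary field and for connected $G$, Brion constructed normal projective equivariant models, and asked whether regular ones exist (see \cite[Cor.~3]{Brion} and the discussion after it).

A non-canonical resolution gives no direct information on this question, since the action need not lift. For tori, one may work on the quotient and apply toric methods, as Mart\'inez-N\'u\~nez does in \cite{MN}. This is not possible for groups such as $\mathbb Z/p$, $\bG_a$ or an elliptic curve. Our purpose is to show that for groups of this kind, functoriality is not needed along a valuation: the local equivariant problem reduces to the ordinary one.

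Let $k$ be an algebraically closed field of characteristic $p>0$. The \emph{codimension} of a valuation $v$ of a function field $F/k$, with residue field $\kappa_v$, is
\[ c(v):=\trdeg_k F-\trdeg_k\kappa_v . \]
The following statement involves no group.

\begin{quote}
$\LU$\quad For every function field $F/k$, every real valuation $v$ of $F$ with $c(v)\le n$, and all $f_1,\dots,f_m\in F^\times$, there is a smooth model of $F$ on which $v$ has a centre, and near this centre the divisors of the $f_i$ are supported on a simple normal crossings divisor.
\end{quote}

\begin{mainthm}\label{thm:conn}
Assume $\LU$. Let $G$ be a smooth connected algebraic $k$-group containing no non-trivial torus, and $X$ a $G$-variety. Let $v$ be a valuation of $k(X)$ having a centre on $X$, with $c(v)\le n$. Then there exist a smooth $G$-variety $X'$ on which $v$ has a centre, and an equivariant birational morphism $X'\to X$.
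\end{mainthm}

\begin{mainthm}\label{thm:fin}
Assume $\LU$. The conclusion of Theorem \ref{thm:conn} also holds if $G$ is a finite group which fixes $v$ and acts trivially on $\kappa_v$.
\end{mainthm}

The valuation may have any rank. Theorem \ref{thm:conn} covers connected unipotent groups, abelian varieties and their extensions. Theorem \ref{thm:fin} applies to the inertia group of any valuation under any finite group action, however wild. Both are proved in \S\ref{subsec:thms}.

Over imperfect fields, we obtain equivariant resolving systems in the sense of Zariski. Here the group may be wound, or a finite $p$-group.

\begin{maincor}\label{cor:imp}
Assume $\LU$. Let $K/k$ be a finitely generated field extension, $G$ a smooth unipotent $K$-group, and $X$ a projective $G$-variety over $K$ of dimension at most $n$. Then there are finitely many regular quasi-projective $G$-varieties $X_i$, with equivariant birational morphisms $X_i\to X$, such that every valuation of $K(X)/K$ has a centre on some $X_i$.
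\end{maincor}

The statement $\LU$ follows from resolution and principalization for $n$-dimensional varieties over finitely generated extensions of $k$: adjoin to $k$ lifts of a transcendence basis of $\kappa_v$. So it holds for $n=3$, by the theorems of Cossart and Piltant \cite{CP08,CP19}. This gives:

\begin{maincor}\label{cor:three}
For $n=3$, Theorems \ref{thm:conn}, \ref{thm:fin} and Corollary \ref{cor:imp} hold unconditionally.
\end{maincor}

In codimension two, such results come from Lipman's canonical resolution of surfaces \cite{Lipman}; see the introduction of \cite{MN} for a global equivariant statement due to Brion. In higher dimension, Perry and Schreieder have sketched a proof of resolution over perfect fields of large characteristic. They also report an anonymous Lean proof of resolution in every positive characteristic \cite[Rem.~2]{PS}. We have not verified that the latter provides normal crossings, and so we keep $\LU$ as an explicit hypothesis. For valuations of rational rank one, resolution without normal crossings is enough (Remark \ref{rem:end}~(i)). Our results are local, and do not settle Brion's question on projective models.

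The proof is an induction on the transcendence defect, as in Temkin's inseparable local uniformization \cite{Temkin13}, starting from the theorem of Knaf and Kuhlmann on Abhyankar valuations \cite{KK}. Suppose that $G$ is connected and unipotent. Ordinary uniformization provides a ruling of $X$ near $v$. Its translates form a ruling of $X\times G$ which commutes with $G$, and moving along this ruling lowers the defect. The difficulty is to return from $X\times G$ to $X$. For this, we give the coordinates of $G$ slightly negative values. Then $G$ acts on the second factor by small perturbations, and Newton's lemma shows that a general slice is stable.

We also use generic translates of valuations as in Luna--Vust theory \cite{LV}, and an invariant equivalent to Temkin's K\"ahler seminorm \cite{Temkin16}. Without a group, the reduction to real valuations is due to Novacoski and Spivakovsky \cite{NS}; our argument in \S\ref{subsec:arb} is different.

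\section{Preliminaries}

\subsection{Invariant valuations}\label{subsec:inv}

Except in \S\ref{subsec:cor}, we work over $k$. A \emph{variety} is an integral separated scheme of finite type. Algebraic groups are smooth, but subgroup schemes need not be. A \emph{general} point is a $k$-point of a suitable dense open subset. We abbreviate simple normal crossings to \emph{snc}.

Valuations are additive and trivial on $k$. A valuation $v$ of a function field $F$ has a ring $\cO_v$, a value group $\Gamma_v$ of rational rank $r(v)$, and a \emph{transcendence defect} $d(v):=c(v)-r(v)\ge0$. It is \emph{real} if $\Gamma_v\subset\bR$. The graded ring
\[ \gr F:=\bigoplus_{\gamma}\,\{v\ge\gamma\}/\{v>\gamma\} \]
has transcendence degree $\trdeg F-d(v)$. The class of $f\in F^\times$ in degree $v(f)$ is its \emph{initial form}. Restricting $v$ to a subfield, or coarsening it, does not increase $c(v)$.

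For a variety $S$, let $F(S)$ be the fraction field of $F\otimes k(S)$. The \emph{Gauss extension} $v_S$ is given by $v_S(\sum f_i\otimes\varphi_i)=\min v(f_i)$, when the $\varphi_i$ are linearly independent over $k$. It has the same value group and codimension as $v$. For each $h\in F(S)$, we have
\begin{equation}\label{eq:gen}
v(h(s))=v_S(h)\quad\text{for general }s\in S(k).
\end{equation}

A \emph{$G$-field} is the function field $F$ of a $G$-variety. A \emph{$G$-model} of $F$ is a $G$-variety with function field $F$ and the same birational action. A valuation is \emph{invariant} if it is fixed by $G(k)$; its centres are then \emph{$G$-stable points}, that is, points with stable closure. If $G$ is affine, every $G$-stable point of a normal $G$-variety has a stable neighbourhood which embeds equivariantly in $\bP(V)$ for some $G$-module $V$. This follows from \cite[Thm.~1, Cor.~2.14]{Brion}, by intersecting the translates of a $G^0$-stable quasi-projective neighbourhood.

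In the rest of this subsection, $G$ is connected and $\alpha:F\to F(G)$ is the coaction on a $G$-field. The valuation $v_G\circ\alpha$ is invariant, and has codimension at most $c(v)$. By \eqref{eq:gen}, it has a centre on a $G$-model if and only if $v$ does. We call it the \emph{generic translate} of $v$.

\begin{lemma}\label{lem:eigen}
If $G$ is affine and solvable and $v$ is invariant, then every non-zero homogeneous component of $\gr F$ contains an eigenvector of $G$.
\end{lemma}

\begin{proof}
Choose a $G$-model in some $\bP(V)$. Write $f\in F^\times$ as $s/s'$, with $s,s'$ in the finite-dimensional $G$-module $M$ of forms of some degree on that model. The function $\tilde v(m):=\max_{m'\in M\setminus0}v(m/m')$ is invariant, and so filters $M$ by submodules. By the Lie--Kolchin theorem, the graded pieces of degrees $\tilde v(s)$ and $\tilde v(s')$ contain eigenvectors. Their ratio is an eigenvector of degree $v(f)$.
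\end{proof}

We say that an invariant valuation $v$ is \emph{$G$-uniformizable} if the following holds. For every finite set $\Sigma$ of non-zero rational functions and top-degree differential forms, there are a smooth $G$-model $X$ on which $v$ has a centre $\xi$, and a $G$-stable snc divisor $D$, such that $\Sigma$ is \emph{monomial at $\xi$}. This means that near $\xi$, the elements of $\Sigma$ have no zeros or poles outside $D$.

We may then also arrange that $\cO_{X,\xi}$ contains a given finite subset of $\cO_v$. Indeed, after blowing up strata of $D$, a monomial function or its inverse becomes regular at the centre. Such blow-ups are equivariant, and pull back generators of the sheaf of logarithmic top forms to generators.

For $R=\cO_{X,\xi}$, let $R(G)$ be the local ring of $G\times X$ at the generic point of $G\times\overline{\{\xi\}}$.

\begin{lemma}\label{lem:weil}
Let $v$ be invariant, with centre $\xi$ on a smooth model $X$ of $F$ which need not be a $G$-model. Let $t_1,\dots,t_e$ be part of a regular system of parameters of $R=\cO_{X,\xi}$. Assume that $\alpha(R)\subset R(G)$ and $\alpha(t_i)/t_i\in R(G)^\times$ for all $i$. Then a neighbourhood of $\xi$ is open in a smooth $G$-model, on which $\{t_1\cdots t_e=0\}$ extends to a stable snc divisor.
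\end{lemma}

\begin{proof}
The map $(g,x)\mapsto(g,gx)$ is defined at the generic point of $G\times\overline{\{\xi\}}$, and fixes that point because $v$ is invariant. The same holds for its inverse, which is its conjugate by $g\mapsto g^{-1}$. So $\xi$ lies in the open set of points at which a general element of $G$ is biregular. By Weil's theorem, this open set embeds equivariantly in a $G$-model (see \cite{Zaitsev,Kraft}). There the divisors $\{t_i=0\}$ have stable closures. Finally, the locus where the model is smooth and these divisors are snc is open and stable.
\end{proof}

\begin{lemma}\label{lem:abh}
Every invariant real valuation with $d(v)=0$ is $G$-uniformizable.
\end{lemma}

\begin{proof}
By \cite[Thm.~3.4]{KK}, $F$ has a transcendence basis $(t,y)$ such that the $v(t_i)$ form a basis of $\Gamma_v$, the $y_j$ have algebraically independent residues, and $\cO_v$ is essentially \'etale over $\cO_v\cap k(t,y)$. The latter ring is the filtered union of the local rings at the centres on the affine spaces $\Spec k[t^\lambda,y]$, where $t^\lambda$ runs over those bases of the group of Laurent monomials in $t$ which have positive values.

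The \'etale extension descends to some index $\lambda_0$. So $\cO_v$ is a filtered union of regular local rings $R_\lambda$, each a localization of $R_{\lambda_0}[t^\lambda]$, with parameters $t^\lambda$. Likewise, $\cO_{v_G}=\bigcup R_\lambda(G)$. For large $\lambda$, the ring $R_\lambda(G)$ contains $\alpha(R_{\lambda_0})$ and the $(\alpha(t_i)/t_i)^{\pm1}$. Then Lemma \ref{lem:weil} applies to $R_\lambda$.

Every element of $F^\times$ is a monomial in $t$ times a unit of $\cO_v$. So it is monomial for large $\lambda$, and so is its product with the form $\bigwedge\dlog t_i\wedge\bigwedge dy_j$.
\end{proof}

\subsection{Log discrepancy}

Let $v$ be a real valuation of $F$, and $m=\trdeg F$. For $h\in(F^\times)^m$, write $\dlog h:=\dlog h_1\wedge\dots\wedge\dlog h_m$. For a non-zero top form $\omega$, set
\[ A_v(\omega):=\sup\{\,v(\omega/\dlog h):\dlog h\ne0\,\}\in\bR\cup\{\infty\}. \]
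We say that $v$ has \emph{finite log discrepancy} if $A_v(\omega)<\infty$. This does not depend on $\omega$. In that case, $A_v(\dlog h)$ takes arbitrarily small non-negative values as $h$ varies.

\begin{lemma}\label{lem:disc}
Assume that $v$ has finite log discrepancy.
\begin{enumerate}
\item[\rm(i)] So has its restriction to any subfield over which $F$ is finite and separable.
\item[\rm(ii)] The Gauss extension $w$ to $F(u_1,\dots,u_N)$ satisfies $A_w(\omega\wedge\dlog u)\le A_v(\omega)$.
\item[\rm(iii)] If $d(v)>0$, then $\Gamma_v$ is dense in $\bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is clear.

(ii) We may assume that $N=1$. For $h\in F(u)^\times$, write
\[ \dlog h=d'\!\log h+(u\,\partial_uh/h)\dlog u, \]
where $d'$ treats $u$ as a constant. We have $w(u\,\partial_uh/h)\ge0$. A wedge product of $m$ forms $d'\!\log h_j$ equals $\varphi\,\omega$ with $\varphi\in F(u)$. Specializing $u$ and using \eqref{eq:gen}, we get $w(\varphi)\ge-A_v(\omega)$. The assertion follows by expanding $\dlog h_1\wedge\dots\wedge\dlog h_{m+1}$.

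(iii) If $\Gamma_v$ is discrete, the supremum is attained at some $h$. As $d(v)>0$, the initial forms of the $h_i$ are algebraically dependent. Their ideal of relations is a non-zero homogeneous prime. Since $k$ is perfect, this ideal contains a homogeneous polynomial $P$ such that some $\partial_iP$ is not a relation. Then $v(h_i\,\partial_iP(h)/P(h))<0$. Replacing $h_i$ with $P(h)$ multiplies $\dlog h$ by this element, which contradicts maximality.
\end{proof}

\subsection{Ruled subfields}

The next lemma is the only place where $\LU$ is used.

\begin{lemma}\label{lem:ruled}
Assume $\LU$. Let $v$ be a real valuation of a function field $K$, with $c(v)\le n$ and $d(v)>0$. Then $K=K_0(z,\theta)$, where $z$ is transcendental over the subfield $K_0$, and:
\begin{enumerate}
\item[\rm(i)] $\gr K$ is algebraic over $\gr K_0$;
\item[\rm(ii)] $v(\theta-1)>0$, and $\theta$ is a root of an irreducible polynomial $1-T+\sum_{i\ge2}b_iT^i$ over $K_0(z)$, with all $v(b_i)>0$.
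\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r(v)$ and $c=c(v)$, so that $1\le r<c$. Apply $\LU$ to $r$ functions with independent values, and to lifts of a transcendence basis of $\kappa_v$. After blowing up strata, we obtain a regular local ring $(R,\fm)$ of dimension $c$, dominated by $\cO_v$, with parameters $t_1,\dots,t_c$ such that $v(t_1),\dots,v(t_r)$ are independent.

Let $y_1,\dots,y_s\in R$ lift a separating transcendence basis of $R/\fm$. Let $x\in R$ lift a primitive element over $k(y)$, with minimal polynomial $P$. By Newton iteration we may choose $x$ so that $P(x)\equiv t_1$ modulo a high power of $\fm$. Then $v(P(x))=v(t_1)$, as $v$ is real. Set
\[ K_0:=k(y,x,t_2,\dots,t_{c-1}),\qquad z:=t_c. \]
Then (i) holds. Also, $R$ is essentially \'etale over $k[y,x,t_2,\dots,t_c]$, with trivial residue extension. So $K/K_0(z)$ is separable, of local degree $1$ at $v$.

By weak approximation, choose $\theta_0\in K^\times$ with $v(\theta_0)>0$, and of value $0$ at the other extensions of $v|_{K_0(z)}$. Its characteristic polynomial $\sum a_iT^i$ has exactly one root of positive value, and this root is simple. Hence the polynomial is irreducible, the $a_i$ are integral, $a_1$ is a unit, and $v(a_0)=v(\theta_0)$. So $\theta:=-a_1\theta_0/a_0$ satisfies (ii).
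\end{proof}

\subsection{Translations by vector groups}\label{subsec:trans}

Let a vector group $N$ act on a domain $A$, let $y\in\Spec A$, and let $w$ be a real valuation of the residue field $\kappa(y)$. We need two cases:
\begin{itemize}
\item $A$ is a polynomial ring in one variable over a function field, $N=\bG_a$ acts by translations, and $y$ is the generic point;
\item $A=k[N]$, with the action by translations, and $y$ is arbitrary.
\end{itemize}
In both cases, $y$ is a point of every $N$-model of the fraction field of $A$. For $f\in A$, write $w(f):=w(f(y))$, and set
\[ w^\sharp(f):=\min_{a\in N(k)}w(a\cdot f). \]
This defines an $N$-invariant valuation of the fraction field of $A$. Indeed, it is the restriction, along the orbit map, of the Gauss extension of $w$ to $\kappa(y)(N)$. In particular, the minimum is attained for general $a$, and $c(w^\sharp)\le c(w)$.

We say that $f\in A$ is \emph{steady} if $w(a\cdot f-f)>w(f)$ for all $a\in N(k)$. Then $f$ and $f(y)$ have the same initial form in $\gr\kappa(y)(N)$. This has the following consequence. Let a group $G$ act on $A$, normalizing $N$ and fixing $(y,w)$. If a ratio of steady elements has a $G$-eigenvector as its initial form for $w$, then its initial form for $w^\sharp$ is an eigenvector of $G\ltimes N$, of the same weight and degree.

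\begin{lemma}\label{lem:trans}
Let $q\in A$ be steady, and let $f\in A$ satisfy $w^\sharp(f)\ge w(q)$. There is a finite subset $\Phi\subset\cO_{w^\sharp}$ with the following property. If $w^\sharp$ has a centre $\xi^\sharp$ on an $N$-model $Y$ and $\Phi\subset\cO_{Y,\xi^\sharp}$, then $w$ has a centre $\eta$ on $Y$, and $f/q$ is regular at $\eta$. If in addition $q$ is monomial at $\xi^\sharp$ for an $N$-stable divisor, then it is monomial at $\eta$.
\end{lemma}

\begin{proof}
Let $(f_i)$ be a basis of the $k$-span of the $a\cdot f$, and $(q_j)$ a basis of the $k$-span of the $a\cdot q-q$. Both spaces are finite-dimensional and $N$-stable. So $w^\sharp(f_i/q)\ge0$ and $w^\sharp(q_j/q)>0$. Let $\Phi$ consist of these ratios, and let $Y_0$ be an affine neighbourhood of $\xi^\sharp$ on which they are regular.

For general $a$, the translate $a\cdot w$ agrees with $w^\sharp$ on $\Phi$ and on generators of $\cO(Y_0)$. So it has a centre $a\cdot\eta\in Y_0$, at which the $q_j/q$ vanish. At that point $(a\cdot q)/q$ is a unit and $(a\cdot f)/q$ is regular. Translating back gives the assertions.
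\end{proof}

\subsection{Quotients by the multiplicative group}

We use Bergh's destackification theorem \cite[Thm.~1.2]{Bergh}. Consider a smooth stack of finite type with finite inertia and diagonalizable stabilizers, equipped with an ordered snc divisor. The theorem provides a sequence of smooth blow-ups and root constructions with the following properties. The final stack has a smooth coarse space. The total transform of the divisor, together with the exceptional divisors, induces an snc divisor on that space, outside which the stack is a gerbe. The sequence is functorial for smooth stabilizer-preserving morphisms.

\begin{lemma}\label{lem:quot}
Let $G$ be affine, and $Y$ a smooth $G\times\bG_m$-variety on which $\bG_m$ acts generically freely. Let $D$ be an snc divisor with stable components, and $\eta$ a stable point on whose closure $\bG_m$ acts non-trivially. Then:
\begin{enumerate}
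\item[\rm(i)] $\eta$ has a stable neighbourhood $Y^s$ with a geometric quotient $Y^s/\bG_m$.
\item[\rm(ii)] There is a $G$-equivariant projective birational morphism $X'\to Y^s/\bG_m$, where $X'$ is smooth.
\item[\rm(iii)] The complement of some $G$-stable snc divisor in $X'$ is an open subset of $(Y^s\setminus D)/\bG_m$, over which the quotient map is a torsor.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Y\subset\bP(V)$ equivariantly. At least two weights of $\bG_m$ occur at $\eta$; choose a half-integer strictly between them. Let $Y^s$ be the set of points at which weights occur on both sides of this half-integer. It is open and stable, since $G$ preserves the weight spaces. It consists of stable points for a shifted linearization, so that $\bG_m$ acts properly on it with a quasi-projective quotient.

Apply Bergh's theorem to $\mathcal X=[Y^s/\bG_m]$, and let $X'$ be the resulting coarse space. The action and the projection $G\times\mathcal X\to\mathcal X$ are smooth and stabilizer-preserving, and they pull back $D$ to the same ordered divisor. Hence the action lifts to $X'$.
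\end{proof}

\subsection{Descent along Gauss extensions}

\begin{proposition}\label{prop:desc}
Let $G$ be connected, and $v$ a non-trivial invariant real valuation of a $G$-field $F$, with finite log discrepancy. Let $E=F(u_1,\dots,u_N)$ be a $G$-field extending $F$. Assume that the Gauss extension $w$ is invariant, and that $G$ fixes the residues of the $u_i$. If $w$ is $G$-uniformizable, then so is $v$.
\end{proposition}

\begin{proof}
We first choose a model of $E$. As the values $w_G(\alpha(u_i)/u_i-1)$ are positive, there is $\varpi\in F$ with $v(\varpi)$ positive and not larger than any of them. Choose $f=(f_1,\dots,f_m)$ in $F$ such that
\[ 2A_v(\dlog f)<v(\varpi). \]

Let $\Sigma$ be a finite set of functions and forms for $F$. Take a smooth $G$-model $(Y,D)$ of $E$ on which $w$ has a centre $\xi$. We require the functions of $\Sigma$ and the $f_i$ to be monomial at $\xi$, as well as $\omega\wedge\dlog u$ for $\omega=\dlog f$ and for the forms $\omega\in\Sigma$. We also require that the $u_i$ be units at $\xi$, and that
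\begin{equation}\label{eq:small}
\alpha(u_i)/u_i\in1+\varpi\,\cO_{Y,\xi}(G).
\end{equation}
This last condition only asks that $\cO_{Y,\xi}$ contain finitely many elements of $\cO_w$.

The residues of the $u_i$ have independent differentials in $\kappa_w$, hence in $\kappa(\xi)$. So there are \'etale coordinates $z=(t,y,u)$ at $\xi$, where the $t_i$ are equations of the components of $D$ through $\xi$, and the $y_j$ are units. The function
\[ J:=(\dlog f\wedge\dlog u)/\dlog z \]
is regular and monomial at $\xi$. By Lemma \ref{lem:disc} (ii), we have $2w(J)<w(\varpi)$. Blowing up strata changes $J$ only by a unit, so we may assume that
\begin{equation}\label{eq:J}
\varpi\in J^2\fm_\xi.
\end{equation}
Choose an affine neighbourhood $\Spec A$ of $\xi$ on which $z$ is \'etale, and on which each of the monomial functions above is a unit times a Laurent monomial in $t$.

Next, we slice. For general $c\in(k^\times)^N$, setting $u=c$ defines a homomorphism $\mathrm{ev}:A\to\cO_v$. By \eqref{eq:gen}, we may assume that it preserves the values of any finitely many given elements of $E$ or $E(G)$. Its image is the ring of a smooth model of $F$, namely a component of the fibre $\{u=c\}$. There $v$ has a centre, with local ring $R$ say, and $\Sigma$ is monomial for the snc divisor defined by the $\mathrm{ev}(t_i)$. It remains to check the hypotheses of Lemma \ref{lem:weil}.

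Set $S:=R(G)$, and consider the homomorphisms
\[ \psi:=\mathrm{ev}\circ\alpha:A\longrightarrow S,\qquad
\psi':=\alpha\circ\mathrm{ev}:A\longrightarrow\cO_{v_G}. \]
The first takes values in $S$ because $\alpha(A)\subset\cO_{Y,\xi}(G)$ and $c$ is general. As $D$ is stable, $\psi(t_i)/\mathrm{ev}(t_i)$ is a unit of $S$. Hence $\varpi\in\psi(J)^2\fm_S$ by \eqref{eq:J}.

By \eqref{eq:small}, $c':=\psi(u)$ is congruent to $c$ modulo $\varpi S$. For $h\in F(u)$, let $h^\alpha$ be obtained by applying $\alpha$ to the coefficients of $h$. Then $\psi(h)=h^\alpha(c')$ and $\psi'(h)=h^\alpha(c)$. Applying \eqref{eq:gen} to the numerator and the denominator of $h^\alpha$, we obtain for general $c$:
\begin{equation}\label{eq:close}
\psi'(h)/\psi(h)\in1+\varpi\,\cO_{v_G}
\end{equation}
for all $h$ in a finite set of non-zero generators of $A$ that contains the $z_j$.

Let $\mathcal Z$ be the $S$-scheme of pairs $(\rho,e)$, where $\rho$ is a homomorphism defined on $A$, the $1+e_j$ are invertible, and $\rho(z_j)=\psi(z_j)(1+e_j)$ for all $j$. The $e_j$ are \'etale coordinates on $\mathcal Z$, and $(\psi,0)$ is a section. The ratios $\rho(f_i)/\psi(f_i)$ and $\rho(u_i)/\psi(u_i)$ are regular functions on $\mathcal Z$, since the $f_i$ are monomial. Their Jacobian determinant along the section is $\psi(J)$. Consider the equations
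\[ \rho(f_i)/\psi(f_i)=1,\qquad \rho(u_i)/\psi(u_i)=c_i/c'_i. \]
The section solves them modulo $\psi(J)^2\fm_S$. By Newton's lemma, they have a unique solution over the henselization $S^h$ which reduces to the section and has $e\equiv0$ modulo $\psi(J)\fm$. The same uniqueness holds over the henselization of $\cO_{v_G}$. There, $\psi'$ gives such a solution, by \eqref{eq:close}.

It follows that $\psi'(A)\subset S^h\cap F(G)=S$, and that $\psi'(t_i)/\psi(t_i)\in S^\times$. These are the hypotheses of Lemma \ref{lem:weil}.
\end{proof}

\section{Proofs of the main results}

Throughout this section, we assume $\LU$.

\subsection{Admissible valuations}

Let $G$ be a connected solvable affine group, with character group $X^*(G)$. An invariant real valuation $v$ of a $G$-field $F$ is called \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every character of $G$ is the weight of a homogeneous eigenvector in $\gr F$;
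\item[(A2)] the weights of the eigenvectors of degree $0$ have finite index in $X^*(G)$;
\item[(A3)] $v$ has finite log discrepancy.
\end{enumerate}
Conditions (A1) and (A2) are empty for unipotent groups, but tori appear in the course of the induction.

\begin{proposition}\label{prop:adm}
Every admissible valuation $v$ with $c(v)\le n$ is $G$-uniformizable.
\end{proposition}

\begin{proof}
We argue by induction on $d(v)$, for all $G$ and $F$ at once. By Lemma \ref{lem:abh}, we may assume that $d(v)>0$.

By Lemma \ref{lem:eigen} and (A2), the degrees of the homogeneous invariants in $\gr F$ form a group which contains a non-zero multiple of $\Gamma_v$. This group is dense in $\bR$ by Lemma \ref{lem:disc} (iii). In view of (A1), \emph{the degrees of the eigenvectors of any given weight are dense in $\bR$}.

\medskip\noindent
\emph{Step 1: a ruling which commutes with $G$.}
Write $G=U\rtimes T$, with $U$ unipotent and $T$ a torus. Let $G$ act on $U=G/T$, and diagonally on $X\times U$, where $X$ is a $G$-model of $F$. Set $E:=k(X\times U)$, and let $w_0$ be the Gauss extension of $v$.

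The morphism $(x,g)\mapsto g^{-1}x$ identifies $F$ with a subfield $F'\subset E$ such that $E=F'(U)$. The group $U$ acts trivially on $F'$, and $T$ acts as on $F$. As $v$ is invariant, $w_0$ is also the Gauss extension of the copy of $v$ on $F'$.

Let $K:=(F')^T$. Then $F'=K(\chi_1,\dots,\chi_l)$, where the $\chi_i$ are eigenfunctions of $T$ with independent weights. By $T$-invariance, the value of a polynomial in the $\chi_i$ over $K$ is the least value of its terms. So the restriction of $w_0$ to $K$ has defect $d(v)$, and codimension at most $n$.

Write $K=K_0(z,\theta)$ as in Lemma \ref{lem:ruled}, and set $L:=K_0(\chi_1,\dots,\chi_l)(U)$. Then $L$ is a $G$-field, $E=L(z,\theta)$, and $z$, $\theta$ and the $b_i$ are invariant. The polynomial of Lemma \ref{lem:ruled} (ii) remains irreducible over $L(z)$. For $w=w_0$, we have:
\begin{equation}\label{eq:open}
w(b_i)>0,\qquad w(\theta-1)>0,\qquad \gr E\text{ is algebraic over }\gr L.
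\end{equation}

\medskip\noindent
\emph{Step 2: changing the valuation on $U$.}
Using a $T$-stable central series, choose coordinates $g_1,\dots,g_N$ on $U$ which are eigenfunctions of $T$, and such that each left translation adds to $g_i$ a polynomial in $g_1,\dots,g_{i-1}$. Let $b\ge1$ bound the degrees of these polynomials. For $\eps\in\bR^N$, let $w_\eps$ be the monomial extension of $v$ to $E=F(g_1,\dots,g_N)$ with $w_\eps(g_i)=-\eps_i$.

For each $h\in E^\times$, the value $w_\eps(h)$ is continuous in $\eps$. We claim that \eqref{eq:open} holds for $w_\eps$ when $\eps$ is small. Only the last condition needs an argument. Take the $g_i$, together with lifts of a homogeneous transcendence basis of $\gr F$. Their initial forms are a transcendence basis of $\gr E$ for every $w_\eps$. For each such element $h$, algebraicity over $\gr L$ at $\eps=0$ is expressed by an inequality
\[ w_0\Big(\sum a_jh^j\Big)>\min_j w_0(a_jh^j),\qquad a_j\in L. \]
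This persists for small $\eps$, which proves the claim.

If $\eps_1>0$ and $\eps_i>b\,\eps_{i-1}$ for all $i>1$, then $w_\eps$ is invariant, and the initial form of each $g_i$ is an eigenvector of $G$. By the density noted above, we may choose a small $\eps$ of this kind with $\eps_i=v(m_i)$, where the initial form of $m_i\in F$ is an eigenvector of the opposite weight.

Set $w:=w_\eps$ and $u_i:=m_ig_i$. Then $w$ is the Gauss extension of $v$ to $F(u_1,\dots,u_N)$, and $G$ fixes the residues of the $u_i$. So $w$ is admissible, with $d(w)=d(v)$ and $c(w)=c(v)$. By Proposition \ref{prop:desc}, it suffices to show that $w$ is $G$-uniformizable.

\medskip\noindent
\emph{Step 3: reduction to $L(z)$.}
By \eqref{eq:open}, $\cO_w$ is a localization of the algebra generated by $\theta$ over $\cO_w\cap L(z)$. It is essentially \'etale over that ring, with the same residue field. Thus $\gr E=\gr L(z)$, and $w|_{L(z)}$ is admissible.

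Given a smooth $G$-model $X_0$ of $L(z)$ on which the invariant functions $b_i$ are regular, the simple roots of $1-T+\sum b_iT^i$ form a $G$-model of $E$, \'etale over $X_0$. If $w|_{L(z)}$ has a centre on $X_0$, then $w$ has a centre on this model. Also, every element of $E^\times$ is the product of an element of $L(z)$ and a unit of $\cO_w$. That unit is invertible at the centre, once the local ring on $X_0$ contains finitely many given elements. So it suffices to treat $w|_{L(z)}$, which we again denote by $w$.

\medskip\noindent
\emph{Step 4: lowering the defect.}
We may assume that $\Sigma$ consists of polynomials in $L[z]$ and one form $\omega\wedge dz$, where $\omega$ is a top form of $L$. Add to $\Sigma$ the numerators and denominators of finitely many functions whose initial forms establish (A1) and (A2).

Extend $w$ to $\bar L(z)$, where $\bar L$ is an algebraic closure of $L$. The set of values $w(z-\beta)$, $\beta\in\bar L$, has no maximum: at a maximum, the initial form of $z-\beta$ would be transcendental over $\gr\bar L$, contrary to \eqref{eq:open}. As $\Gamma_w$ is dense, there are $\delta\in\Gamma_w$ and $\beta_0\in\bar L$ with
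\begin{equation}\label{eq:delta}
w(z-\beta)<\delta<w(z-\beta_0)
\end{equation}
for all roots $\beta$ of the polynomials in $\Sigma$.

Adjoin a variable $\pi$, and extend $w$ monomially by $w(\pi)=\delta$. After rescaling $\pi$, this is a Gauss extension. Let $\bG_m$ scale $\pi$, and let $\bG_a$ act by $z\mapsto z+a\pi$. Then $L(\pi,z)$ is a $G^\sharp$-field for
\[ G^\sharp:=G\times(\bG_a\rtimes\bG_m). \]
Applying \S\ref{subsec:trans} to $A=L(\pi)[z]$ yields a $G^\sharp$-invariant valuation $w^\sharp$.

The first inequality in \eqref{eq:delta} shows that the polynomials in $\Sigma$ are steady. The second shows that $w^\sharp$ extends to the Gauss valuation over $\bar L(\pi)$ in the variable $(z-\beta_0)/\pi$. Therefore
\[ d(w^\sharp)=d(w)-1,\qquad c(w^\sharp)=c(w)-1. \]

We check that $w^\sharp$ is admissible. The eigenvectors chosen above remain eigenvectors for $w^\sharp$, and $\pi$ is an eigenfunction; this gives (A1). By \eqref{eq:open} and Lemma \ref{lem:eigen}, there are an integer $e>0$ and $m\in L$ such that $w(m)=e\delta$ and the initial form of $m$ is an eigenvector. Then $\pi^e/m$ gives an eigenvector of degree $0$, whence (A2). The form $\Omega:=\omega\wedge dz\wedge\dlog\pi$ is $\bG_a$-invariant. So for any $h$ and general $a$,
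\[ w^\sharp(\Omega/\dlog h)=w(\Omega/\dlog(a\cdot h))\le A_w(\Omega)<\infty, \]
whence (A3).

By induction, there is a smooth $G^\sharp$-model $(Y,D)$ on which $\Omega$ and the polynomials in $\Sigma$ are monomial at the centre of $w^\sharp$. By Lemma \ref{lem:trans} and the invariance of $\Omega$, we may arrange that $w$ has a centre $\eta$ on $Y$, at which they are monomial too and $\pi^e/m$ is a unit. In particular, $\bG_m$ acts non-trivially on the closure of $\eta$.

Lemma \ref{lem:quot} now gives a smooth $G$-model $X'$ of $L(z)$, with a stable snc divisor. As $X'$ is proper over $Y^s/\bG_m$, the valuation $w$ has a centre on $X'$. The set $\Sigma$ is monomial there by part (iii) of that lemma.
\end{proof}

\subsection{Arbitrary valuations}\label{subsec:arb}

We now remove the assumptions on the rank and the log discrepancy.

\begin{proposition}\label{prop:arb}
Let $X$ be a $G$-variety, and $v$ an invariant valuation of $k(X)$ having a centre on $X$, with $c(v)\le n$. Assume one of the following:
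\begin{enumerate}
\item[\rm(a)] $G$ is connected, affine and nilpotent, and the weights of the invertible eigenfunctions on $X$ have finite index in $X^*(G)$;
\item[\rm(b)] $G$ is finite, and has a normal Sylow $p$-subgroup with abelian quotient.
\end{enumerate}
Then $v$ has a centre on a smooth $G$-model $X'$ equipped with an equivariant birational morphism to $X$.
\end{proposition}

\begin{proof}
We argue by induction on the rank of $v$; for the trivial valuation, take the smooth locus. Let $v'$ be the coarsening of $v$ by the smallest non-zero convex subgroup of $\Gamma_v$. Apply the induction hypothesis to $v'$. Embed a neighbourhood of its centre equivariantly in a product $\bP(V)\times X$, and normalize the closure. This reduces us to the case where $X$ is normal, and smooth at the centre of $v'$.

Let $Z$ be the closure of that centre, and $\xi\in Z$ the centre of $v$. Then $v$ induces an invariant real valuation $\bar v$ of $k(Z)$, centred at $\xi$, with $c(\bar v)\le n$. We may assume that $\bar v$ is non-trivial.

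\medskip\noindent
\emph{Step 1: a ball in the affine cone.}
Shrinking $X$, embed it equivariantly in some $\bP(V)$. Choose a linear form $\ell$ which does not vanish at $\xi$. In case (b), we take $X$ affine and $\ell$ invariant. Let $\hat Z\subset\hat X\subset V$ be the cones, and $\pi:=1/\ell$. The generic point of $\hat Z$ is $y=x/\pi$, where $x\in V\otimes\cO_{\bar v}$ and $\ell(x)=1$.

For positive $\delta\in\Gamma_{\bar v}$, let $w$ be the monomial extension of $\bar v$ to $k(\hat Z)=k(Z)(\pi)$ with $w(\pi)=\delta$. It is invariant under $G\times\bG_m$.

Let $V'$ be the linear span of $\hat Z$, and $\bar G$ the image of $G\times\bG_m$ in $\mathrm{GL}(V')$. By \S\ref{subsec:trans}, the translations of $V'$ yield a valuation $w^\sharp$ of $k(V')$, invariant under $\bar G\ltimes V'$, with $c(w^\sharp)\le n$. The translations of $V$ yield its Gauss extension to $k(V)$. In either case, Taylor's formula shows that a homogeneous polynomial $f$ is steady as soon as $\bar v(f(x))<\delta$.

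Partial derivatives do not decrease $w^\sharp$. So every $\dlog h$ is an $\cO_{w^\sharp}$-multiple of the translation-invariant top form, and $w^\sharp$ has finite log discrepancy.

\medskip\noindent
\emph{Step 2: uniformizing $w^\sharp$.}
We claim that for suitable, arbitrarily large $\delta$, every finite subset of $\cO_{w^\sharp}$ lies in the local ring at the centre on some smooth $\bar G\ltimes V'$-model $Y'$.

There are eigenfunctions $e_1,\dots,e_l$ of $\bar G$ on $V'$ whose weights generate $X^*(\bar G)$, and which are ratios of homogeneous polynomials not vanishing at $x$. In case (a), $\bar G$ is nilpotent; take a linear eigenform in each weight space of its maximal torus. In case (b), $\bar G=G_1\times\bG_m$, where the image $G_1$ of $G$ acts faithfully on $Z$. Take $\ell$ and, for each character $\chi$ of $G_1$, a function $\sum_g\chi(g)^{-1}g\cdot f$ of degree $0$. This can be chosen non-zero on $Z$, by the linear independence of automorphisms.

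Every element of $\Gamma_{\bar v}$ has a positive multiple which is the degree of an invariant of $\gr k(Z)$. In case (a), this follows from Lemma \ref{lem:eigen} and the assumption on invertible functions. In case (b), we take norms under $G_1$; these extend to invariant rational functions on $V'$. So there are an integer $N>0$ and $m_0,\dots,m_l\in k(Z)$, with invariant initial forms, such that $\bar v(m_0)>0$ and $\bar v(m_i)=N\bar v(e_i(x))$ for $i\ge1$.

Take $\delta=j\,\bar v(m_0)$, with $j$ so large that the $e_i$ and $m_i$ are ratios of steady polynomials. Then the functions
\[ e_i^N\,m_i^{-1}\,m_0^{\,jN\deg e_i} \]
have value $0$. In case (a), it follows that $w^\sharp$ is admissible, and the claim is a consequence of Proposition \ref{prop:adm}.

In case (b), $G_1$ lies in a Borel subgroup $B$ of $\mathrm{GL}(V')$. The connected solvable group $(B\times\bG_m)\ltimes V'$ acts on $B\times^{G_1}V'$. Restrict to its function field the Gauss extension of $w^\sharp$ to $k(B\times V')$. This restriction is admissible. Indeed, (A3) follows from Lemma \ref{lem:disc}. For (A1), multiply each character of $B$ by a monomial in the $e_i$ so as to make it $G_1$-invariant. For (A2), use the characters of $B$ which are trivial on $G_1$, and the function displayed above for $e_i=\ell$.

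Proposition \ref{prop:adm} gives a smooth model, which we may assume maps to $B/G_1$. It is then of the form $B\times^{G_1}Y'$, where $Y'$ is a smooth $\bar G\ltimes V'$-model on which $w^\sharp$ has a centre. A given $f\in\cO_{w^\sharp}$ is regular at that centre as soon as the coefficients of $\prod_{g\in G_1}(T-g\cdot f)$ are, by normality. This proves the claim.

Set $Y:=V\times^{V'}Y'$. This is a smooth $(G\times\bG_m)\ltimes V$-variety which contains $V$ as its open orbit. As a variety, it is $(V/V')\times Y'$. So the claim also holds for $Y$ and the Gauss extension of $w^\sharp$ to $k(V)$, which we again denote by $w^\sharp$. Let $\eta$ be the centre of $w$ on $Y$.

\medskip\noindent
\emph{Step 3: the closure $W$ of $\hat X$ in $Y$ can be made smooth at $\eta$.}
Let $s$ be the codimension of $\hat X$. As $\hat X$ is smooth at $x$, there are homogeneous polynomials $h_1,\dots,h_s$ of equal degree, vanishing on $\hat X$, with independent differentials at $x$. Let $M$ be an $s\times s$ submatrix of their Jacobian matrix whose determinant $\Delta$ has the least value at $x$. We may assume that $M$ consists of the first $s$ columns, and that $\delta$ was chosen larger than $\bar v(\Delta(x))$. Set
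\[ (f_1,\dots,f_s)^t:=\mathrm{adj}(M)\,(h_1,\dots,h_s)^t. \]

The $f_i$ have degree $\deg\Delta+1$ and vanish at $x$. Their partial derivatives at $x$ are, up to sign, maximal minors of the Jacobian matrix or zero. Therefore
\[ w(f_i(x+\pi a))\ge\delta+\bar v(\Delta(x))\qquad(a\in V(k)), \]
which means that $w^\sharp(f_i)\ge w(\Delta)$. By Lemma \ref{lem:trans}, we may choose $Y$ so that the functions $\varphi_i:=f_i/\Delta$ are regular at $\eta$.

The coordinate vector fields $\partial_j$ are regular on $Y$, since $V$ acts. For $i,j\le s$, we have $\partial_j\varphi_i=\delta_{ij}$ at $y$, and hence at its specialization $\eta$. So the zero scheme of the $\varphi_i$ is smooth of codimension $s$ at $\eta$. It contains $W$, and thus coincides with $W$ near $\eta$.

\medskip\noindent
\emph{Step 4: conclusion.}
By Lemma \ref{lem:trans} again, we may assume that $\ell'/\ell$ is regular at $\eta$ for every linear form $\ell'$, and that $\ell\,m_0^{\,j}$ is a unit at $\eta$. Then the rational map $W\dashrightarrow X$ is defined at $\eta$, and $\bG_m$ acts non-trivially on the closure of $\eta$.

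The monomial extension of $v$ to $k(W)=k(X)(\pi)$ which gives $\pi$ the value $\delta$ has centre $\eta$. Indeed, its coarsening is centred at $y$, and it induces $w$ on $k(\hat Z)$. Apply Lemma \ref{lem:quot} to the stable open subset where $W$ is smooth and maps to $X$. This gives the desired model $X'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:conn} and \ref{thm:fin}}\label{subsec:thms}

For Theorem \ref{thm:fin}, we may assume that $G$ acts faithfully. By ramification theory, the kernel of the natural homomorphism $G\to\mathrm{Hom}(\Gamma_v,\kappa_v^\times)$ is the unique Sylow $p$-subgroup of $G$. So Proposition \ref{prop:arb} (b) applies.

For Theorem \ref{thm:conn}, we may assume that $G$ acts faithfully and $X$ is normal. By \cite[Thm.~1]{Brion}, we may also assume that $X$ is quasi-projective. The group $G$ is an extension of an abelian variety by a unipotent group. By \cite[\S3.3]{Brion}, we have $X=G\times^HY$, where $H$ is the preimage of a finite subgroup scheme of that abelian variety, and $Y$ is $H$-quasi-projective.

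The group scheme $H$ is an extension of a finite diagonalizable group scheme $\mu$ by a unipotent one, $H_u$. This extension splits, as $k$ is algebraically closed (see \cite[IV.2.3.5]{DG}). The quotient of $G$ by its centre is affine by Rosenlicht's theorem, and hence is unipotent. So $\mu$ is central, and $H=H_u\times\mu$ embeds in $G':=U\times T$ for a connected unipotent group $U$ and a torus $T$.

By \cite[Lem.~2.11]{Brion}, we may form
\[ X^*:=G'\times^HY,\qquad P:=(G\times G')\times^HY. \]
Then $P\to X$ is a $G'$-torsor, which is Zariski locally trivial, and $P\to X^*$ is a $G$-torsor. In particular, $P$ and $X^*$ are normal varieties. As $X^*$ maps equivariantly to $T/\mu$, it satisfies condition (a) of Proposition \ref{prop:arb} for $G'$.

Using a trivialization near the centre of $v$, form the Gauss extension $\tilde v$ of $v$ to $k(P)$. It has a centre on $P$. Apply Proposition \ref{prop:arb} to the generic translate of its restriction to $k(X^*)$. We obtain a smooth $G'$-model $X_1^*\to X^*$, which we may take quasi-projective, on which this restriction has a centre.

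Now $X_1^*=G'\times^HY_1$, where $Y_1$ is $H$-quasi-projective. Set $X':=G\times^HY_1$. The scheme
\[ P\times_{X^*}X_1^*=(G\times G')\times^HY_1 \]
is a smooth variety, birational to $P$, on which $\tilde v$ has a centre. It is also a $G'$-torsor over $X'$. So $X'$ is a smooth $G$-variety, $X'\to X$ is birational, and $v$ has a centre on $X'$. \qed

\subsection{Proof of Corollary \ref{cor:imp}}\label{subsec:cor}

As $G$ is smooth, we may assume that $X$ is normal. It is then $G$-quasi-projective by \cite[Cor.~2.14]{Brion}. Embed $G$ in $U_K$, where $U$ is a group of unitriangular matrices over $k$, and set $X^*:=U_K\times^GX$. This is the generic fibre of a $U$-variety over a base with function field $K$.

Let $v$ be a valuation of $K(X)/K$, and $\tilde v$ its Gauss extension to the function field of $U_K\times X$. The restriction of $\tilde v$ to $K(X^*)$ has codimension at most $n$. Apply Theorem \ref{thm:conn} and pass to generic fibres. We obtain a regular quasi-projective $U_K$-model $X_1^*\to X^*$ on which this restriction has a centre.

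Write $X_1^*=U_K\times^GX_v$. Then $X_v$ is a quasi-projective $G$-variety, birational over $X$. It is regular, since $U_K\times X_v\to X_1^*$ is smooth. As in \S\ref{subsec:thms}, $v$ has a centre on $X_v$.

The valuations having a centre on $X_v$ form an open subset of the Riemann--Zariski space of $K(X)/K$. As this space is quasi-compact, finitely many of the $X_v$ suffice. \qed

\begin{remarks}\label{rem:end}
(i) If $r(v)=1$, the proof of Lemma \ref{lem:ruled} only needs a regular local ring dominated by $\cO_v$ and containing given elements of $\cO_v$, since any parameter can serve as $t_1$. None of our constructions increases the rational rank. So for valuations of rational rank one, Theorems \ref{thm:conn} and \ref{thm:fin} follow from the weakest form of resolution: that every $k$-variety is the image of a smooth variety under a proper birational morphism.

(ii) The restrictions on $G$ are used to obtain (A1) and (A2), and hence the functions $m_i$ in Step 2 of the proof of Proposition \ref{prop:adm}. We do not know whether Theorem \ref{thm:conn} holds for all smooth groups, nor whether the varieties $X_i$ of Corollary \ref{cor:imp} can be replaced with a single projective one.
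\end{remarks}

\end{document}
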